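# Small singular values of Toeplitz matrices with singular symbols and the singularity-filling conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the decay rates of the smallest singular values of Toeplitz matrices whose symbols have arbitrary winding number and finitely many zeros, poles, jumps or weaker algebraic singularities. This settles the singularity-filling conjecture of Jones, Thorngren and Verresen on the edge modes of long-range free-fermion chains. The conjecture is true for every winding number unless the last exponent that it uses is tied with the next one. In the tied case it can fail, and we characterize the sequences of lengths along which it holds. We also find the leading constants, and the order of the norm of the inverse for non-Hermitian Fisher–Hartwig symbols. The main step is to expand a corner of an inverse Toeplitz matrix into contributions from the singularities of the phase function.

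## 1. Introduction

Let $\mathbb T$ be the unit circle and $\mathbb D$ the open unit disk. Integrals over $\mathbb T$ are taken with respect to normalized Lebesgue measure. For $f\in L^1(\mathbb T)$ with Fourier coefficients $\hat f(n)=\int fz^{-n}$, consider the Toeplitz matrix
$$T_n(f):=(\hat f(i-j))_{0\le i,j<n}.$$
We write $\sigma_1(A)\le\sigma_2(A)\le\cdots$ for the singular values of a square matrix $A$, in increasing order.

If $f$ is continuous and zero-free with winding number $\pm k$, then exactly $k$ singular values of $T_n(f)$ tend to zero. This is the splitting phenomenon of Roch and Silbermann [13]; see also [1]. The speed of this convergence governs the conditioning and the pseudospectra of $T_n(f)$. In an open free-fermion chain with couplings $\hat f(n)$, the same $k$ numbers are the energies of the edge modes.

Replacing $f(z)$ by $f(1/z)$ transposes $T_n(f)$, so it is enough to treat one sign of the winding number. Fix an integer $k\ge0$ and distinct points $t_1,\dots,t_r\in\mathbb T$, $r\ge1$. We study symbols of the form
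$$f(z)=z^{-k}c(z)\prod_{s=1}^r(1-z/t_s)^{\gamma_s}(1-t_s/z)^{\delta_s},\qquad \widehat{(1/c)}(n)=\sum_{s=1}^rt_s^{-n}\kappa_s(n)\quad(n\ge0). \tag{F}$$
Here $c$ has an absolutely convergent Fourier series, no zeros and winding number zero, and the powers are principal. As part of (F), each $t_s$ is required to be of one of the following two kinds. We write $\nabla\kappa(n)=\kappa(n)-\kappa(n-1)$ and $(x)_m=x(x+1)\cdots(x+m-1)$.

**(W)** *Weak singularity.* We have $\gamma_s=\delta_s=0$, and there are $\Omega_s>1$ and $a_s\ne0$ such that
$$\nabla^m\kappa_s(n)\sim(-1)^m(\Omega_s)_m\,a_s\,n^{-\Omega_s-m}\quad\text{for every }m\ge0.$$
In this case we put $\alpha_s=\beta_s=0$.

**(S)** *Strong, or Fisher–Hartwig, singularity.* We have $\gamma_s=\alpha_s+\beta_s\notin\mathbb Z$ and $\delta_s=\alpha_s-\beta_s$, where $\alpha_s\in(-1/2,\infty)$ and $|\operatorname{Re}\beta_s|<1/2$. For some $\eta\in(0,1)$ and every $m\ge0$, we have $\nabla^m\kappa_s(n)=O(n^{-1-\eta-m})$. In this case we put $\Omega_s:=1-2\beta_s$.

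Each singularity carries a sequence of *levels*
$$\nu(s,m):=\operatorname{Re}\Omega_s+2m,\qquad m=0,1,2,\dots.$$
Let $\nu_1\le\nu_2\le\cdots$ be all the levels, listed with multiplicity, and let $\nu_0:=-\infty$. We put
$$\mu:=2\max(0,\alpha_1,\dots,\alpha_r),\qquad k_0:=\#\{1\le j\le k:\nu_j\le\mu\},$$
and denote the $k$ smallest singular values, now in decreasing order, by
$$\varepsilon_j(n):=\sigma_{k+1-j}(T_n(f)),\qquad 1\le j\le k.$$

Our main result describes the bottom of the singular value spectrum in terms of the levels.

**Theorem 1.1.** *Suppose that (F) holds, and let $n\to\infty$.*

(i) *For $k_0<j\le k$, we have $\varepsilon_j(n)=O(n^{-\nu_j})$. If $\nu_j<\nu_{k+1}$, then*
$$\varepsilon_j(n)\asymp n^{-\nu_j}.$$
*If the level $\nu_j$ has multiplicity one, then $n^{\nu_j}\varepsilon_j(n)$ has a positive limit.*

(ii) *Suppose that $\nu_{k_0}<\nu_{k+1}$, which is automatic when $k_0<k$, and fix $i>k-k_0$. If $\nu_{k_0}<\mu$, then $\sigma_i(T_n(f))\asymp n^{-\mu}$. If $\nu_{k_0}=\mu$, the same holds with the lower bound divided by $\log n$.*

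Theorem 2.4 below gives the constants in (i). It also describes the case $\nu_j=\nu_{k+1}$, where $n^{\nu_j}\varepsilon_j(n)$ may oscillate down to zero.

As an example, take $k=4$ and two weak singularities with $\Omega_1=3.1$ and $\Omega_2=4.5$. The four exponents are $3.1$, $4.5$, $5.1$ and $6.5$, in agreement with the numerical results in [12, Figure 1]. Jones, Thorngren and Verresen [12, Conjecture 1] conjectured this rule for weak singularities and called it *singularity filling*. They derived it for $k\le3$ and $\min_s\Omega_s>5$, under an additional unproved assumption on the spectrum, and posed its proof as an open problem. Corollary 3.1 resolves that problem. Strong singularities extend the rule to a class of chains that are gapless or have nonsummable couplings.

Earlier results concern determinants or special symbols. For $C^\lambda$ symbols with nonzero winding number, the determinant formula of Fisher, Hartwig, Böttcher and Silbermann has an additive error $O(n^{-3\lambda})$; see [8, Theorem 1.4]. For large $k$, this exceeds the main term. Deift, Its and Krasovsky [9] found the asymptotics of Fisher–Hartwig determinants, but a determinant does not separate the individual singular values. The order $n^\mu$ of the inverse is known for nonnegative symbols [3], and the largest singular value for Fisher–Hartwig symbols is studied in [6]. Böttcher, Embree and Trefethen [2] showed that a jump can slow the growth of the inverse to an algebraic rate, with exponent $2|\operatorname{Re}\beta|-1$ for a pure jump. Corollaries 3.2 and 3.3 give exact orders for several singularities of mixed kinds.

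Two ingredients of the proof come from earlier work. The reduction of a nonzero winding number to a corner of a larger inverse matrix is due to Hartwig and Fisher [10]; see also [8]. Inoue and Yang [11], working with positive ARFIMA symbols, compare individual columns of the finite and semi-infinite inverses, gain powers of $n$ by differencing the Fourier coefficients of the phase function, and handle the far end by reversal. We carry out such a comparison for non-Hermitian symbols, in a weighted norm. The standard quadratic error identity for Galerkin approximations then gives every entry of the corner an error on its own scale. This is what removes the restriction on $k$.

Section 2 states two theorems on the corner and deduces Theorem 1.1 from them. Section 3 contains the applications. Sections 4–6 supply the estimates: weighted stability in Section 4, the proof of Theorem 2.1 in Section 5, and the proof of Theorem 2.2 in Section 6.

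## 2. The corner form and proof of Theorem 1.1

Condition (F) is in force from now on, and $N:=n+k$. Let $c=c_+c_-$ be the Wiener–Hopf factorization with $c_-(\infty)=1$. Thus $c_+^{\pm1}$ and $c_-^{\pm1}$ are absolutely convergent power series in $z$ and $1/z$, respectively. Put
$$b_+:=c_+\prod_s(1-z/t_s)^{\gamma_s},\qquad b_-:=c_-\prod_s(1-t_s/z)^{\delta_s},\qquad b:=b_+b_-=z^kf.$$
The *phase function* is $u:=b_-/b_+$.

Let $h:=\prod_s(1-z/t_s)^{\alpha_s}$ and $w:=|h|^2$, so that $|b|\asymp w$. We use the Hilbert space $\mathcal H:=h^{-1}H^2$ with norm $\|x\|_w^2=\int|x|^2w$, and the symmetric bilinear form
$$B_N(x,y):=\int b\,x\,y\,z^{1-N},\qquad |B_N(x,y)|\le C\|x\|_w\|y\|_w.$$
Let $\mathcal P_N$ be the space of polynomials of degree less than $N$. The matrix of $B_N$ on $\mathcal P_N$ is $H_N:=(\hat b(N-1-i-j))_{0\le i,j<N}$. Its leading block of size $N-m$, denoted by $H_N^{(m)}$, is $T_{N-m}(z^{-m}b)$ with the rows reversed. In particular, $H_N^{(k)}$ has the singular values of $T_n(f)$.

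For a polynomial $p\neq0$, define $J_{s,m}(p)$ by $p=\sum_mJ_{s,m}(p)(1-z/t_s)^m$. Let $m_s(p)$ be the order of vanishing of $p$ at $t_s$, and put
$$\nu(p):=\min_s\nu(s,m_s(p)),\qquad g_p:=p/b_+.$$

**Theorem 2.1.** *The following assertions hold for large $N$.*

(i) *$H_N$ is invertible and $\|H_N^{-1}\|=O(N^\mu)$. Hence each $g\in\mathcal H$ has a unique $\Pi_Ng\in\mathcal P_N$ such that $B_N(g-\Pi_Ng,y)=0$ for all $y\in\mathcal P_N$.*

(ii) *Each $g_p$ lies in $\mathcal H$. For fixed $m$, the map $p\mapsto\Pi_Ng_p$ is an isomorphism of $\mathcal P_m$ onto the $B_N$-orthogonal complement of $\mathcal P_{N-m}$ in $\mathcal P_N$.*

(iii) *If $\nu(p)>\mu$, then $g_p\in H^2$ and $\Pi_Ng_p\to g_p$ in $H^2$. The quantity $\|\Pi_Ng_p\|_2^2$ is $O(\log N)$ if $\nu(p)=\mu$, and $O(N^{\mu-\nu(p)})$ if $\nu(p)<\mu$.*

We prove Theorem 2.1 in Section 5. The polynomial $\Pi_Ng_p$ is a combination of the first columns of $T_N(b)^{-1}$, and $g_p$ is its semi-infinite counterpart. We define the *corner form* by
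$$M_N(p,q):=B_N(\Pi_Ng_p,\Pi_Ng_q).$$
Its expansion involves the following nonzero constants:
$$\begin{aligned}
&\text{(W):}&U_s&:=a_sc(t_s)u(t_s),&d_{s,m}&:=U_s\,m!\,(\Omega_s)_m,\\
&\text{(S):}&U_s&:=\lim_{z\to t_s}u(z)\frac{(1-z/t_s)^{\gamma_s}}{(1-t_s/z)^{\delta_s}},&d_{s,m}&:=(-1)^mU_s\frac{\Gamma(1+\delta_s+m)}{\Gamma(\gamma_s-m)}.
\end{aligned}$$

**Theorem 2.2.** *There are linear functionals*
$$L^N_{s,m}=J_{s,m}+\sum_{m<l<k}O(N^{m-l})J_{s,l},\qquad 0\le m<k,$$
*such that, for fixed nonzero $p,q\in\mathcal P_k$,*
$$M_N(p,q)=\sum_{s=1}^r\sum_{m<k}d_{s,m}t_s^{1-N}N^{-\Omega_s-2m}L^N_{s,m}(p)L^N_{s,m}(q)+o\big(N^{-(\nu(p)+\nu(q))/2}\big).$$

Section 6 is devoted to its proof. The next lemma links the corner form to singular values.

**Lemma 2.3.** *Let $H=H^\top$ be invertible of size $N>2m$, with leading block $H'$ of size $N-m$. Let the columns of $X$ be a basis of the $H$-orthogonal complement of $\mathbb C^{N-m}$, and put $M:=X^\top HX$. Then $H'$ is invertible if and only if $M$ is, and in that case*
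$$H^{-1}=(H'^{-1}\oplus0)+XM^{-1}X^\top. \tag{2.1}$$
*If the columns of $X$ are orthonormal, then, whether or not $M$ is invertible,*
$$|\sigma_i(H')-\sigma_i(M)|\le\|H^{-1}\|\,\sigma_i(H')\sigma_i(M)\quad(i\le m),\qquad\sigma_{m+1}(H')\ge\|H^{-1}\|^{-1}. \tag{2.2}$$

*Proof.* Each invertibility condition says that $\mathbb C^{N-m}$ meets its complement trivially. In that case, the two sides of (2.1) agree on $H\mathbb C^{N-m}$ and on the columns of $HX$, which together span $\mathbb C^N$. Weyl's inequalities applied to (2.1) give (2.2). In the singular case, replace $H$ by $H+\tau I$ and let $\tau\to0$. ∎

We now choose a basis adapted to the levels. Enumerate the pairs $(s,m)$ as $(s(j),m(j))$, $j\ge1$, so that $\nu(s(j),m(j))=\nu_j$, and put
$$q_j:=\prod_{i<j}(1-z/t_{s(i)}).$$
Then $\deg q_j=j-1$ and $\nu(q_j)=\nu_j$. Let $p_j:=q_j$ for $j\le k_0$. Obtain $p_k,p_{k-1},\dots,p_{k_0+1}$ by orthonormalizing $q_k,q_{k-1},\dots,q_{k_0+1}$, in this order, for the norm $\|g_p\|_2$. Each $p_j$ is a nonzero multiple of $q_j$ modulo $q_{j+1}$, so $\nu(p_j)=\nu_j$.

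For a level $\nu\le\nu_k$, put $I_\nu:=\{j\le k:\nu_j=\nu\}$ and
$$\Phi_\nu(N):=\Bigg(\sum_{(s,m):\,\nu(s,m)=\nu}d_{s,m}\,t_s^{1-N}N^{\operatorname{Re}\Omega_s-\Omega_s}J_{s,m}(p_i)J_{s,m}(p_j)\Bigg)_{i,j\in I_\nu}.$$

**Theorem 2.4.** *Let $\nu$ be a level with $\mu<\nu\le\nu_k$. The numbers $n^\nu\varepsilon_j(n)$, $j\in I_\nu$, differ by $o(1)$ from the singular values of $\Phi_\nu(n+k)$. In particular, if $\nu_j=\nu(s,m)$ is such a level and has multiplicity one, then*
$$\lim_{n\to\infty}n^{\nu_j}\varepsilon_j(n)=|d_{s,m}|\,|J_{s,m}(p_j)|^2>0.$$

*Proof of Theorems 2.4 and 1.1.* Let $Y_\nu:=(J_{s,m}(p_j))$, with rows indexed by the pairs of level $\nu$ and columns by $j\in I_\nu$. This matrix is injective. Indeed, if $j$ is the first index that occurs in a nontrivial combination of the $p_j$, then $J_{s(j),m(j)}$ does not vanish on that combination.

If $\nu<\nu_{k+1}$, then $Y_\nu$ is square. Moreover, $\Phi_\nu=Y_\nu^\top D_\nu Y_\nu$, where $D_\nu$ is diagonal with entries of constant nonzero modulus. Therefore
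$$\|\Phi_\nu(N)\|=O(1),\qquad\text{and}\qquad\|\Phi_\nu(N)^{-1}\|=O(1)\ \text{ if }\nu<\nu_{k+1}. \tag{2.3}$$

Since $J_{s,l}(p_j)=0$ for $\nu(s,l)<\nu_j$, the numbers $N^{(\nu_j-\nu(s,m))/2}L^N_{s,m}(p_j)$ are bounded. They tend to $0$ if $\nu(s,m)>\nu_j$, and to $J_{s,m}(p_j)$ if $\nu(s,m)=\nu_j$. Theorem 2.2 thus gives
$$A_N:=\big(N^{(\nu_i+\nu_j)/2}M_N(p_i,p_j)\big)_{i,j\le k}=Y^\top\Big(\bigoplus_\nu D_\nu\Big)Y+o(1),$$
where $Y$ is bounded and block upper triangular, with diagonal blocks $Y_\nu$.

All these blocks except possibly the last are invertible. Hence $Y=(\bigoplus Y_\nu)V$ with $V$ bounded and block unit upper triangular, and $V^{-\top}A_NV^{-1}=\bigoplus\Phi_\nu+o(1)$. By (2.3), block Gaussian elimination removes the off-diagonal errors. Undoing the scaling, we obtain polynomials
$$p_j^N=p_j+\sum_{i:\,\nu_i<\nu_j}O\big(N^{(\nu_i-\nu_j)/2}\big)p_i$$
such that
$$\big(M_N(p_i^N,p_j^N)\big)_{i,j\le k}=\bigoplus_\nu N^{-\nu}\big(\Phi_\nu(N)+o(1)\big). \tag{2.4}$$

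Put $x_j:=\Pi_N(p_j^N/b_+)$. Let $\ell_N:=\log N$ if $\nu_{k_0}=\mu$, and $\ell_N:=1$ otherwise. By Theorem 2.1(iii),
$$\|x_j\|_2^2=O(N^{\mu-\nu_j}\ell_N)\quad(j\le k_0),\qquad x_j\to g_{p_j}\text{ in }H^2\quad(j>k_0). \tag{2.5}$$
We may assume $\nu_{k_0}<\nu_{k+1}$, since otherwise neither theorem asserts anything. By Theorem 2.1(ii), $x_1,\dots,x_{k_0}$ span the complement of $\mathcal P_{N-k_0}$. So (2.1), (2.3)–(2.5) and Theorem 2.1(i) give
$$\|(H_N^{(k_0)})^{-1}\|=O(N^\mu\ell_N). \tag{2.6}$$

By (2.4), the $x_j$ with $j>k_0$ are $B_N$-orthogonal to $x_1,\dots,x_{k_0}$. They therefore lie in $\mathcal P_{N-k_0}$, where they span the complement of $\mathcal P_n$. By (2.5), a change of basis $I+o(1)$ makes them orthonormal.

Apply (2.2) with $H=H_N^{(k_0)}$ and $m=k-k_0$. By (2.4) and (2.6), we have $\|H^{-1}\|\,\|M\|\to0$. Hence, up to factors $1+o(1)$, the $k-k_0$ smallest singular values of $T_n(f)$ are those of the blocks in (2.4) with $\nu>\mu$. By (2.3), for large $n$ the singular values of different blocks are ordered according to their levels. This proves Theorem 2.4 and Theorem 1.1(i). The second inequality in (2.2) gives the lower bounds in Theorem 1.1(ii).

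For the upper bound, take $t=t_s$ with $2\alpha_s=\mu$ if $\mu>0$, and any nonsingular point $t\in\mathbb T$ if $\mu=0$. Then $\chi:=\prod_{t_s\ne t}(z-t_s)$ satisfies $|f\chi|\le C|z-t|^\mu$. Fix an integer $A>\mu+1$, and put
$$L:=\lfloor n/(2iA)\rfloor,\qquad F:=\chi\cdot\Big(\sum_{0\le l<L}(z/t)^l\Big)^A.$$
Then $\|F\|_2\ge C^{-1}L^{A-1/2}$ and $\|fF\|_2\le CL^{A-\mu-1/2}$. For large $n$, the space $\mathcal P_n$ contains $i$ shifts of $F$ with disjoint sets of frequencies. On their span, $\|T_n(f)x\|_2\le\|fx\|_2\le Cn^{-\mu}\|x\|_2$. The min-max principle finishes the proof. ∎

## 3. Applications

### 3.1. The singularity-filling conjecture

Consider a gapped chain of class BDI or AIII with summable couplings $\hat f(n)$, as in [12]. The single-particle energies of the open chain of length $n$ are the singular values of $T_n(f)$. After a transposition if necessary, the winding number is $-k<0$. The hypothesis of [12, Conjecture 1] is then
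$$\widehat{(1/f)}(n)=\sum_{s=1}^rt_s^{-n}n^{-\Omega_s}(a_s'+o(1)),\qquad a'_s\ne0,\quad\Omega_s>1, \tag{3.1}$$
where each $o(1)$ term has an asymptotic expansion in inverse, not necessarily integer, powers of $n$. The conjecture states that
$$\varepsilon_j(n)\asymp n^{-\nu_j},\qquad j=1,\dots,k. \tag{3.2}$$

**Corollary 3.1.** *Let $f$ be zero-free with an absolutely convergent Fourier series and winding number $-k<0$, and suppose that (3.1) holds.*

(i) *The estimate in (3.2) holds for every $j$ with $\nu_j<\nu_{k+1}$. Thus the conjecture is true whenever $\nu_k<\nu_{k+1}$, and in particular for every $k$ when $r=1$.*

(ii) *If $\nu_k=\nu_{k+1}$, then (3.2) holds along a sequence of lengths if and only if*
$$\liminf|\det\Phi_{\nu_k}(n+k)|>0$$
*along that sequence. There is always such a sequence with bounded gaps.*

(iii) *There are real power-law couplings satisfying (3.1) for which (3.2) fails.*

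*Proof.* Take $c=z^kf$. Asymptotic power expansions can be differenced term by term, so (F) holds, with all singularities weak and $\mu=0$. Theorems 1.1 and 2.4 give (i) and the equivalence in (ii).

For the last assertion in (ii), let $\ell:=|I_{\nu_k}|$ and $j_0:=\min I_{\nu_k}$. The $p_j$ with $j\in I_{\nu_k}$ span $q_{j_0}\mathcal P_\ell$. Passing to the basis $q_{j_0}z^i$ shows that $\det\Phi_{\nu_k}(N)$ is a nonzero constant times $\Delta_\ell(N)$, where
$$\Delta_l(N):=\det(\Xi(N-i-j))_{0\le i,j<l}$$
and $\Xi(N)=\sum_s\lambda_st_s^{-N}$ has more than $\ell$ nonzero terms. Since $\Delta_\ell$ is almost periodic, it suffices to show that $\Delta_\ell\not\equiv0$.

We use Kronecker's argument. Suppose that $l\le\ell$ is minimal with $\Delta_l\equiv0$. Then $l\ge2$, and the Desnanot–Jacobi identity gives
$$\Delta_{l-1}(N)\Delta_{l-1}(N-2)=\Delta_{l-1}(N-1)^2.$$
A zero of $\Delta_{l-1}$ would spread to all $N$, so there is none. Among the vectors $(\Xi(N-i))_{0\le i<l}$, any $l-1$ consecutive ones are therefore independent, while any $l$ consecutive ones are dependent. So they all lie in one hyperplane. This gives a nonzero polynomial of degree less than $l$ vanishing at every $t_s$ with $\lambda_s\neq0$, a contradiction.

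For (iii), take a noninteger $\Omega>1$, a small $\lambda>0$ and an irrational $\theta/\pi$. Let $f=c/z$, where
$$1/c=1+\lambda\sum_{n\ge1}n^{-\Omega}\cos(n\theta)z^n.$$
The couplings are real, and the Neumann series shows that they are $O(n^{-\Omega})$. Theorem 2.4 gives
$$n^\Omega\varepsilon_1(n)=\lambda\,\|1/c\|_2^{-2}\,|\cos n\theta|+o(1),$$
whose lower limit is zero. ∎

### 3.2. Norms of inverses and resolvents

Theorem 1.1 immediately gives the order of the inverse. It applies in particular to Fisher–Hartwig symbols with $c\in C^\infty$, for which the conditions on $\kappa_s$ in (S) are automatic.

**Corollary 3.2.** *If (F) holds, $\nu_k<\nu_{k+1}$ and $\nu_k\ne\mu$, then*
$$\|T_n(f)^{-1}\|\asymp n^{\max(\mu,\nu_k)}.$$

For instance, let $f=c\,(1-z)^{\alpha+\beta}(1-1/z)^{\alpha-\beta}$, where $c$ is smooth and zero-free with winding number zero. Suppose that $\alpha>-1/2$, $\alpha\pm\beta\notin\mathbb Z$, $\operatorname{Re}\beta\notin\mathbb Z+\frac12$ and $|\operatorname{Re}\beta|\ne\alpha+\frac12$. An integer shift of $\beta$ multiplies the symbol by a power of $-z$. Transposing if necessary, we obtain
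$$\|T_n(f)^{-1}\|\asymp n^{\max(0,\;2\alpha,\;2|\operatorname{Re}\beta|-1)}.$$

Next, let $a$ be piecewise $C^\infty$ but not $C^\infty$. Complete its range to a closed curve by inserting a segment at each jump. Let $\lambda$ lie off this curve, with winding number $\omega\ne0$. To a jump at $t_s$, attach the levels
$$1-\frac{\operatorname{sgn}\omega}{\pi}\arg\frac{a(t_s+0)-\lambda}{a(t_s-0)-\lambda}+2m,\qquad m\ge0,$$
where the argument lies in $(-\pi,\pi)$. To a point where the first discontinuous derivative has order $l\ge1$, attach the levels $l+1+2m$.

**Corollary 3.3.** *If these levels satisfy $\nu_{|\omega|}<\nu_{|\omega|+1}$, then*
$$\|(T_n(a)-\lambda I)^{-1}\|\asymp n^{\nu_{|\omega|}}.$$

*Proof.* We may assume $\omega=-k<0$. The ratio of the one-sided limits of $(1-z/t_s)^{\beta}(1-t_s/z)^{-\beta}$ at $t_s$ is $e^{-2\pi i\beta}$. Dividing out the jumps therefore puts $a-\lambda$ in the form (F), with $\alpha_s=0$ and $c$ continuous and piecewise smooth. A partition of unity and integration by parts verify (S) at the jumps, and (W) with $\Omega_s=l+1$ at the other singular points. Now apply Corollary 3.2. ∎

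*Remark.* We do not treat matrix symbols, nonreal $\alpha_s$, or strong singularities with $\gamma_s\in\mathbb Z$ or $|\operatorname{Re}\beta_s|=1/2$.

## 4. Weighted stability of the finite sections

Taylor coefficients are bounded linear functionals on $\mathcal H$, and the reversal $y\mapsto z^{N-1}\bar y$ preserves $\mathcal P_N$ and $\|\cdot\|_w$. Hence
$$|\hat y(i)|+|\hat y(N-1-i)|\le C_i\|y\|_w,\qquad y\in\mathcal P_N. \tag{4.1}$$
We also have
$$\|y\|_2\le CN^{\mu/2}\|y\|_w,\qquad y\in\mathcal P_N. \tag{4.2}$$
Indeed, $\|y\|_\infty^2\le N\|y\|_2^2$. So arcs of measure $1/(2rN)$ centered at the $t_s$ carry at most half of $\|y\|_2^2$, and $w\ge C^{-1}N^{-\mu}$ off these arcs.

**Lemma 4.1.** *If $(x_N)$ is bounded in $\mathcal H$ and $\int bx_Nz^{-j}\to0$ for each $j\ge0$, then $x_N\to0$ weakly. The same holds with $\bar b$ in place of $b$.*

*Proof.* Any weak limit point $x$ satisfies $\overline{bx}\in zH^1$. The function $b_+x$ is integrable, because $|b_+/h|\asymp\prod_s|z-t_s|^{\operatorname{Re}\beta_s}\in L^2$. Since $b_+$ and $\overline{b_-}$ are outer, Smirnov's theorem gives both $b_+x\in H^1$ and $\overline{b_+x}=\overline{bx}/\overline{b_-}\in zH^1$. Thus $x=0$. The argument also applies to $\bar b=\overline{b_-}\,\overline{b_+}$. ∎

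For $g\in\mathcal H$, put
$$E_N(g):=\inf_{x\in\mathcal P_N}\|g-x\|_w,\qquad R_N(g):=\sup_{0\ne y\in\mathcal P_N}\frac{|B_N(g,y)|}{\|y\|_w}.$$
The following is a weighted version of the classical stability theorem for locally sectorial symbols; cf. [5].

**Proposition 4.2.** *For large $N$, the matrix $H_N$ is invertible, and all $g\in\mathcal H$ satisfy*
$$\|g\|_w\le C\{E_N(g)+R_N(g)\},\qquad\|g-\Pi_Ng\|_w\le CE_N(g). \tag{4.3}$$

*Proof.* It suffices to prove $\|x\|_w\le CR_N(x)$ for $x\in\mathcal P_N$. This gives invertibility. Applied to the best approximation of $g$, it gives the first inequality, and the second is the first applied to $g-\Pi_Ng$.

Suppose instead that $x_N\in\mathcal P_N$, $\|x_N\|_w=1$ and $R_N(x_N)\to0$ along a subsequence. By reversal, $\int bx_N\bar y\to0$ uniformly over $y\in\mathcal P_N$ with $\|y\|_w\le1$. Apply Lemma 4.1 to $x_N$ with the symbol $b$, and to $z^{N-1}\bar x_N$ with the symbol $\bar b$. We find that $\hat x_N(i)\to0$ and $\hat x_N(N-1-i)\to0$ for each $i$.

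The function $b/w$ is piecewise continuous and bounded away from zero. Its argument jumps by $2\pi|\operatorname{Re}\beta_s|<\pi$ at $t_s$. A partition of unity and uniform approximation therefore give a trigonometric polynomial $\psi$ with $\operatorname{Re}(\psi b/w)\ge1$.

Since the end coefficients of $x_N$ tend to zero, $\bar\psi x_N$ is within $o(1)$ of some $y_N\in\mathcal P_N$ in the weighted norm. Then $(y_N)$ is bounded and $\operatorname{Re}\int bx_N\bar y_N\ge1+o(1)$, a contradiction. ∎

## 5. Bounds for the columns and proof of Theorem 2.1

We consider holomorphic functions $g$ on $\mathbb D$ all of whose derivatives are bounded outside any neighborhood of $\{t_1,\dots,t_r\}$. Such a function has *regularity* $\rho\in\mathbb R$ at $t_s$ if
$$g^{(j)}(z)=O(|z-t_s|^{\rho-j})\quad\text{as }z\to t_s,\qquad\text{for all integers }j\ge0\text{ with }j>\rho.$$
By integration, the derivatives of order $j\le\rho$ then grow at most logarithmically. Leibniz's formula gives three rules:

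- Multiplication by a function holomorphic near $t_s$ preserves regularity.
- Multiplication by $1-z/t_s$ raises it by one.
- If $g$ has regularity $\eta\in(0,1)$, then $(1-z/t_s)^\lambda(g-g(t_s))$ has regularity $\operatorname{Re}\lambda+\eta$.

Fix $\varphi\in C_c^\infty(1/2,2)$ with $\sum_L\varphi(n/L)=1$ for $n\ge1$, where $L$ runs over $1,2,4,\dots$. Put $g^{[L]}:=\sum_n\varphi(n/L)\hat g(n)z^n$.

**Lemma 5.1.** *Let $g$ have regularity $\rho_s$ at each $t_s$, and suppose that $\tau:=\min_s(\rho_s+\alpha_s+\frac12)>0$. Then $\|g^{[L]}\|_w=O(L^{-\tau})$. Consequently, $g\in\mathcal H$ and $E_N(g)=O(N^{-\tau})$.*

*Proof.* Take a large integer $j$ and put $G:=(z\,d/dz)^jg$. On $\mathbb T$, the function $g^{[L]}$ is the convolution of $L^{-j}G(e^{-1/L}z)$ with
$$K_L(z):=\sum_n\varphi(n/L)(n/L)^{-j}e^{n/L}z^n.$$
Summation by parts gives $|K_L(z)|\le C_AL(1+L|z-1|)^{-A}$ for every $A$. By hypothesis,
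$$L^{-j}|G(e^{-1/L}z)|\le C\sum_sL^{-\rho_s}(1+L|z-t_s|)^{\rho_s-j},$$
so $|g^{[L]}(z)|$ obeys the same bound. The $s$th term has weighted norm $O(L^{-\rho_s-\alpha_s-1/2})$ on a fixed small arc about $t_s$, and it is $O(L^{-j})$ elsewhere. Summing over $L$ gives the remaining assertions. ∎

**Lemma 5.2.** *We have $1/c_+=\sum_s\phi_s$, where $\phi_s=\sum_{n\ge0}\kappa_s^+(n)(z/t_s)^n$. The sequence $\kappa_s^+$ satisfies the estimates imposed on $\kappa_s$, with $a_s$ replaced by $c_-(t_s)a_s$. The function $\phi_s$ is smooth on $\overline{\mathbb D}\setminus\{t_s\}$. Its regularity at $t_s$ is $\Omega_s-1$ in case (W) and $\eta$ in case (S).*

*Proof.* Since $1/c_+=c_-/c$, we can take
$$\kappa^+_s(n):=\sum_{l\ge0}\hat c_-(-l)\,t_s^{-l}\kappa_s(n+l).$$
Only indices $n+l\ge n$ occur, so the estimates follow by dominated convergence. Let $\rho$ be the asserted regularity and let $j>\rho$. Repeated summation by parts bounds the $L$th dyadic piece of $\phi_s^{(j)}$ on $\overline{\mathbb D}$ by $C_AL^{j-\rho}(1+L|z-t_s|)^{-A}$. For large $A$, the sum over $L$ is $O(|z-t_s|^{\rho-j})$. ∎

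For a strong singularity, put
$$g_{s,m}:=(1-z/t_s)^{m-\gamma_s},\qquad A_s:=\lim_{z\to t_s}(1-z/t_s)^{\gamma_s}/b_+(z).$$
For every $s$, we abbreviate $J_s(p):=J_{s,m_s(p)}(p)$.

**Proposition 5.3.** *The functions $g_{s,m}$ and $g_p$ lie in $\mathcal H$, and*
$$E_N(g_{s,m})=O(N^{-\nu(s,m)/2}),\qquad E_N\Big(g_p-\sum_{s\ \mathrm{strong}}A_sJ_s(p)g_{s,m_s(p)}\Big)=o(N^{-\nu(p)/2}).$$
*Moreover, $\|g_p^{[L]}\|_w=O(L^{-\nu(p)/2})$.*

*Proof.* The function $g_{s,m}$ has regularity $m-\operatorname{Re}\gamma_s$ at $t_s$ and is holomorphic at the other points. We have
$$m-\operatorname{Re}\gamma_s+\alpha_s+\tfrac12=\nu(s,m)/2.$$
By Lemma 5.2 and the three rules, the difference in the statement has regularity $m_s(p)-\operatorname{Re}\gamma_s+\eta$ at a strong point and $\Omega_s-1+m_s(p)$ at a weak point. The corresponding values of $\rho_s+\alpha_s+\frac12$ exceed $\nu(s,m_s(p))/2$ by $\eta$ and by $(\Omega_s-1)/2$, respectively. Lemma 5.1 now gives all the assertions. ∎

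*Proof of Theorem 2.1.* For $x\in\mathcal P_N$, (4.2) and (4.3) give
$$\|x\|_2\le CN^{\mu/2}R_N(x)\le CN^\mu\|H_Nx\|_2,$$
which proves (i).

Since $\operatorname{Re}\delta_s>-1$, the function $b_-$ is integrable. It has only nonpositive frequencies, and $\hat b_-(0)=1$. For $y\in\mathcal P_N$,
$$B_N(\Pi_Ng_p,y)=\int b_-\,p\,y\,z^{1-N}. \tag{5.1}$$
This vanishes if $\deg p+\deg y<N-1$, and equals the product of the leading coefficients if $\deg p+\deg y=N-1$. So the map in (ii) is injective and takes values in the complement. Both spaces have dimension $m$, which proves (ii).

For (iii), put $\pi_N:=g_p(0)+\sum_{2L\le N}g_p^{[L]}\in\mathcal P_N$. Proposition 5.3, (4.2) and (4.3) yield
$$\|\Pi_Ng_p-\pi_N\|_2^2=O(N^{\mu-\nu(p)}),\qquad\|g_p^{[L]}\|_2^2=O(L^{\mu-\nu(p)}).$$
Each frequency occurs in at most two dyadic pieces, so summing over $L$ proves (iii). ∎

## 6. Proof of Theorem 2.2

Put $e_p:=g_p-\Pi_Ng_p$. Since $e_p$ is $B_N$-orthogonal to $\mathcal P_N$ and $bg_pg_q=pqu$, we have
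$$M_N(p,q)=\widehat{(pqu)}(N-1)-B_N(e_p,e_q). \tag{6.1}$$
We first expand the Fourier coefficient. Each zero of $pq$ at $t_s$ acts as a difference and gains one power of $N$.

**Proposition 6.1.** *Let $P\ne0$ be a polynomial and let $m_s:=m_s(P)$. As $n\to+\infty$,*
$$\widehat{(Pu)}(n)=\sum_s\big\{(-1)^{m_s}(\Omega_s)_{m_s}V_sJ_s(P)+o(1)\big\}\,t_s^{-n}n^{-\Omega_s-m_s},$$
*where $V_s=U_s$ in case (W), and $V_s=U_s\Gamma(\Omega_s)\sin(\pi\gamma_s)/\pi$ in case (S).*

*Proof.* Fix $s$ and write $m=m_s$. Say that $F\in L^1$ has *tail* $a$ if
$$\hat F(n)=(a+o(1))t_s^{-n}n^{-\Omega_s-m}.$$
Then $\psi F$ has tail $\psi(t_s)a$, both for $\psi\in C^\infty(\mathbb T)$ and for $\psi=c_-$. Indeed, in $\sum_l\hat\psi(l)\hat F(n-l)$ the terms with $l>n/2$ are negligible, and dominated convergence applies to the others.

By Lemma 5.2, $v:=Pu/c_-$ is smooth off the singular points. Using a smooth partition of unity, it suffices to find the tail of a cutoff of $v$ near $t_s$ and multiply it by $c_-(t_s)$.

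In case (W), this cutoff is a smooth multiple of $(1-z/t_s)^m\phi_s$ plus a smooth function. The multiplier takes the value $J_s(P)u(t_s)c_+(t_s)/c_-(t_s)$ at $t_s$. By Lemma 5.2, the tail of $(1-z/t_s)^m\phi_s$ is $(-1)^m(\Omega_s)_mc_-(t_s)a_s$. This gives the stated term.

In case (S), near $t_s$ we have
$$v=\frac{J_s(P)U_s}{c_-(t_s)}(1-z/t_s)^{m-\gamma_s}(1-t_s/z)^{\delta_s}+R.$$
The $j$th angular derivative of $R$ is $O(|z-t_s|^{\rho-j})$ for all $j\ge0$, where $\rho=\operatorname{Re}\Omega_s+m-1+\eta>-1$. Cut off smoothly at distance $1/n$ from $t_s$ and integrate the outer part by parts. This shows that $R$ contributes $O(n^{-1-\rho})$, which is negligible.

Finally, by the beta integral, the $n$th coefficient of $(1-z)^{m-\gamma_s}(1-1/z)^{\delta_s}$ is
$$\frac{\sin\pi(\gamma_s-m)}{\pi}\,\Gamma(\Omega_s+m)\,\frac{\Gamma(n+\gamma_s-m)}{\Gamma(n+1+\delta_s)}.$$
Stirling's formula completes the proof. ∎

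If all singularities are weak, Proposition 5.3 and (4.3) make the last term of (6.1) negligible. Strong singularities contribute to it at leading order. For a strong point $t_s$, we therefore introduce the model symbol
$$b^s:=(1-z/t_s)^{\gamma_s}(1-t_s/z)^{\delta_s},\qquad w^s:=|z-t_s|^{2\alpha_s}.$$
It satisfies (F), so Sections 4 and 5, (6.1) and Proposition 6.1 apply to it. We mark the associated objects with a superscript $s$. Put
$$e_{s,m}:=g_{s,m}-\Pi_Ng_{s,m},\qquad\tilde e_{s,m}:=g_{s,m}-\Pi_N^sg_{s,m}.$$
Both are $O(N^{-\nu(s,m)/2})$ in their respective norms.

Let $C_s:=\lim_{z\to t_s}b/b^s$, so that $C_sA_s^2=U_s$. Choose a polynomial $\chi_s$ with $\chi_s(t_s)=1$ and a zero of order greater than $\max_{s'}|\alpha_{s'}|$ at every other singular point. Then
$$|\chi_s|^2w\le Cw^s,\qquad|\chi_s|^2w^s\le Cw. \tag{6.2}$$

**Lemma 6.2.** *Let $\rho_N:=N^{-\nu(s,m)/2}$.*

(i) *If $\zeta$ is bounded on $\mathbb T$ and tends to $0$ at $t_s$, then $\|\zeta\tilde e_{s,m}\|_{w^s}=o(\rho_N)$.*

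(ii) *We have $\|e_{s,m}-\chi_s\tilde e_{s,m}\|_w=o(\rho_N)$.*

*Proof.* Write $x:=\Pi_N^sg_{s,m}$ and $\tilde e:=\tilde e_{s,m}$. We first show that, for each fixed $i\ge0$,
$$\hat x(N-1-i)=o(\rho_N),\qquad B^s_N(\tilde e,z^{N+i})=o(\rho_N). \tag{6.3}$$
By (5.1), (6.1) and Proposition 6.1 for the model,
$$\sum_{l=0}^i\widehat{b^s_-}(-l)\,\hat x(N-1-i+l)=M_N^s\big((1-z/t_s)^m,z^i\big)=O(N^{-\operatorname{Re}\Omega_s-m})=o(\rho_N).$$
Induction on $i$ gives the first estimate. By orthogonality and Lemma 4.1, $\tilde e/\rho_N\to0$ weakly in $\mathcal H^s$. Since $B^s_N(\tilde e,z^{N+i})=\int b^s\tilde ez^{i+1}$, the second estimate follows.

Now let $Q$ be a fixed polynomial. The first part of (6.3) shows that $Qx$ is within $o(\rho_N)$ of $\mathcal P_N$ in either weighted norm. The second part, together with (4.1), shows that
$$|B_N^s(\tilde e,Qy)|\le o(\rho_N)\min(\|y\|_w,\|y\|_{w^s})\qquad\text{uniformly in }y\in\mathcal P_N. \tag{6.4}$$

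Take $Q=1-z/t_s$. Then $Q\tilde e=g_{s,m+1}-Qx$, so $E_N^s(Q\tilde e)=o(\rho_N)$. Also $R_N^s(Q\tilde e)=o(\rho_N)$ by (6.4). Hence (4.3) gives $\|Q\tilde e\|_{w^s}=o(\rho_N)$. Since $|\zeta|\le\tau+C_\tau|Q|$ for every $\tau>0$, we obtain (i).

For (ii), the function
$$D:=e_{s,m}-\chi_s\tilde e=(1-\chi_s)g_{s,m}-\Pi_Ng_{s,m}+\chi_sx$$
lies in $\mathcal H$. As $1-\chi_s$ vanishes at $t_s$, Lemma 5.1 and (6.3) give $E_N(D)=o(\rho_N)$. For $y\in\mathcal P_N$,
$$-B_N(D,y)=C_sB_N^s(\tilde e,\chi_sy)+\int(b-C_sb^s)\chi_s\,\tilde e\,y\,z^{1-N}.$$
By (6.2), $|(b-C_sb^s)\chi_s|\le\zeta\,(ww^s)^{1/2}$ for some $\zeta$ as in (i). So (6.4), (i) and the Cauchy–Schwarz inequality give $R_N(D)=o(\rho_N)$. Now (4.3) proves (ii). ∎

To evaluate the model, we use the exact formula of Böttcher and Silbermann [4]; see also [7]. For $\operatorname{Re}(\gamma+\delta)>-1$,
$$D_n(\gamma,\delta):=\det T_n\big((1-z)^\gamma(1-1/z)^\delta\big)=\prod_{i=0}^{n-1}\frac{i!\,\Gamma(1+i+\gamma+\delta)}{\Gamma(1+i+\gamma)\Gamma(1+i+\delta)}. \tag{6.5}$$

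For $0\le i,j<k$, define the local matrices
$$K_s(i,j):=\begin{cases}U_s(-1)^{i+j}(\Omega_s)_{i+j}\,t_s^{1-N}N^{-\Omega_s-i-j}&\text{in case (W)},\\[2pt] U_sM_N^s\big((1-z/t_s)^i,(1-z/t_s)^j\big)&\text{in case (S)}.\end{cases}$$
By the $m$th *pivot* we mean the ratio of the leading minors of sizes $m+1$ and $m$.

**Lemma 6.3.** *We have $K_s(i,j)=O(N^{-\operatorname{Re}\Omega_s-i-j})$, and the $m$th pivot of $K_s$ is*
$$(1+o(1))\,d_{s,m}t_s^{1-N}N^{-\Omega_s-2m}.$$

*Proof.* In case (W), the $(\Omega_s)_j$ are the moments of the gamma distribution. The pivots of their Hankel matrix are the squared norms $m!(\Omega_s)_m$ of the monic Laguerre polynomials.

In case (S), the bound follows from (6.1) and Proposition 6.1 for the model. A rotation accounts for the factor $t_s^{1-N}$. So we may take $t_s=1$ and $b=b^s$, and we drop the index $s$.

By (5.1), the vectors $H_N\Pi_Ng_{(1-z)^i}$, $0\le i<m$, are supported on the last $m$ coordinates. There they form a matrix of determinant $\pm1$. The leading minor of size $m$ of the corner form thus equals the last principal minor of size $m$ of $H_N^{-1}$. By Jacobi's identity, this is $\det H_N^{(m)}/\det H_N$.

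Put $n'=N-m$, $\gamma'=\gamma-m$ and $\delta'=\delta+m$. Then $z^{-m}b=(-1)^m(1-z)^{\gamma'}(1-1/z)^{\delta'}$. Taking the row reversals into account and using (6.5), we find that the pivot is
$$(-1)^m\frac{D_{n'-1}(\gamma'-1,\delta'+1)}{D_{n'}(\gamma',\delta')}=(-1)^m\frac{\Gamma(1+\delta')}{\Gamma(\gamma')}\cdot\frac{\Gamma(n'+\gamma')\Gamma(n'-1+\gamma')}{\Gamma(n')\Gamma(n'+2\alpha)}.$$
The last factor is asymptotic to $N^{2\gamma'-1-2\alpha}=N^{-\Omega-2m}$. ∎

*Proof of Theorem 2.2.* Let $s\ne s'$ be strong. By the choice of the polynomials $\chi_s$, there is a function $\zeta$ as in Lemma 6.2(i) with
$$|b\chi_s^2-C_sb^s|\le\zeta w^s,\qquad|b\chi_s\chi_{s'}|\le\zeta\,(w^sw^{s'})^{1/2}.$$
Lemma 6.2 therefore gives
$$\begin{aligned}
B_N(e_{s,i},e_{s,j})&=C_sB^s_N(\tilde e_{s,i},\tilde e_{s,j})+o\big(N^{-(\nu(s,i)+\nu(s,j))/2}\big),\\
B_N(e_{s,i},e_{s',j})&=o\big(N^{-(\nu(s,i)+\nu(s',j))/2}\big).
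\end{aligned}$$
By Proposition 5.3 and (4.3), $e_p$ differs from $\sum_{s\ \mathrm{strong}}A_sJ_s(p)e_{s,m_s(p)}$ by $o(N^{-\nu(p)/2})$ in $\mathcal H$. The same holds for $q$.

Insert these estimates and Proposition 6.1 into (6.1), and compare with (6.1) for each model. Since $C_sA_s^2=U_s$, we obtain
$$M_N(p,q)=\sum_sJ_s(p)J_s(q)K_s(m_s(p),m_s(q))+o\big(N^{-(\nu(p)+\nu(q))/2}\big).$$
The $s$th term may be replaced by $\sum_{i,j<k}J_{s,i}(p)J_{s,j}(q)K_s(i,j)$, because the added terms are smaller by at least a factor $N^{-1}$.

By Lemma 6.3, the matrix $(N^{\operatorname{Re}\Omega_s+i+j}K_s(i,j))$ is bounded and symmetric, and its leading minors are bounded away from zero. Its unit triangular factor is therefore bounded. Undoing the scaling gives
$$K_s(i,j)=\sum_{m\le\min(i,j)}\pi_m\,l_{mi}\,l_{mj},\qquad l_{mm}=1,\quad l_{mi}=O(N^{m-i}),$$
where the $\pi_m$ are the pivots. Put $L^N_{s,m}:=\sum_{m\le i<k}l_{mi}J_{s,i}$. Since $N^{-\nu(s,m)/2}L^N_{s,m}(p)=O(N^{-\nu(p)/2})$, each pivot may be replaced by its asymptotic value within the stated error. This proves the theorem. ∎
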